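\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\sO}{\mathscr O}
\newcommand{\sF}{\mathscr F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\rc}{\mathrm c}
\newcommand{\rlc}{\mathrm{lc}}
\newcommand{\rC}{\mathrm C}
\newcommand{\rLC}{\mathrm{LC}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Taylor expansions, and decreasing of conductor divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Hu proved that the conductor divisor of an \'etale sheaf on a smooth
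variety of positive characteristic decreases after pull-backs. We give a
short proof which starts from Abbes and Saito's definition and uses no
\'etale cohomology. The conductor is the rate at which poles grow in the
Taylor coefficients of functions on a cover, and the theorem then follows
from normality and the chain rule.

The same method gives the logarithmic version of the theorem and Hu's two
applications: the lower semi-continuity of conductors on relative curves,
here over any Noetherian base, and the ramification bound for nearby cycles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}\label{setting}
Fix a perfect field $k$ of characteristic $p>0$ and a finite field $\Lambda$
of characteristic $\ell\neq p$. Consider a smooth $k$-scheme $X$, a reduced
divisor $D$ on $X$ with irreducible components $D_i$, the open immersion
$j:U=X-D\to X$, and a locally constant constructible sheaf of
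$\Lambda$-modules $\sF$ on $U$. Abbes and Saito's filtrations \cite{as1}
attach to $\sF$ a largest slope $\rc_{D_i}(\sF)$ and a largest logarithmic
slope $\rlc_{D_i}(\sF)$ at the generic point of each $D_i$. These rational
numbers are the coefficients of the {\it conductor divisor} and of the
{\it logarithmic conductor divisor}
\[
\rC_X(j_!\sF)=\sum_i\rc_{D_i}(\sF)\cdot D_i,\qquad
\rLC_X(j_!\sF)=\sum_i\rlc_{D_i}(\sF)\cdot D_i .
\]
Our purpose is to give a simple proof of the following two results of Hu
\cite[Theorems 1.4 and 1.5]{hu}.

\begin{theorem}\label{C}
For every morphism $f:Y\to X$ of smooth $k$-schemes such that
$f^*D=D\times_XY$ is a Cartier divisor, we have
\[
f^*(\rC_X(j_!\sF))\geq \rC_Y(f^*j_!\sF).
\]
\end{theorem}

\begin{theorem}\label{LC}
Suppose that $D$ has simple normal crossings.
\begin{itemize}
\item[(1)] For $f$ as in Theorem \ref{C}, we have
$f^*(\rLC_X(j_!\sF))\geq \rLC_Y(f^*j_!\sF)$.
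\item[(2)] If $D$ is irreducible, then
\[
\rlc_D(\sF)=\sup\frac{\rlc_x(\sF|_{S-\{x\}})}{m_x(h^*D)},
\]
where $h:S\to X$ runs through the immersions of smooth $k$-curves meeting
$D$ in one closed point $x$, and $m_x$ is the multiplicity at $x$.
\end{itemize}
\end{theorem}

\subsection{}
In \cite{hu}, Theorem \ref{C} is deduced from Hu and Yang's inequality for
total dimension divisors \cite{hy}, by tensoring $\sF$ with auxiliary sheaves
of prescribed pure ramification. That proof relies on Beilinson's singular
support \cite{bei}, Saito's characteristic cycle \cite{cc}, and Deligne and
Laumon's semi-continuity theorem \cite{lau}. A special case was proved earlier
in \cite{ht1}. The later article \cite{ht2} takes the theorem as an input, and
we know of no other proof.

\subsection{}
We use none of these results. The sheaf $\sF$ is represented by a finite
\'etale $U$-scheme $V$. In local coordinates on $X$, a function $b$ on $V$ has
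a Taylor expansion $\sum\partial_\alpha b\cdot T^\alpha$. For $r\geq 1$, we
have $\rc_{D_i}(\sF)\leq r$ exactly when, for all $b$ integral over $X$, each
$\partial_\alpha b$ has poles of order at most $r|\alpha|$ along $D_i$
(Proposition \ref{criterion}). On a normal scheme, a bound on poles in
codimension $1$ holds everywhere. It can therefore be pulled back to $Y$, and
the chain rule finishes the proof.

The criterion has close antecedents. The comparison behind it (Lemma
\ref{compare}) is a form of the description of ramification by tubular
neighborhoods of the diagonal, due to Abbes and Saito \cite{as2, wr}. Kedlaya
defined conductors by radii of convergence of $p$-adic differential modules
\cite{ked}, and Xiao identified them with those of Abbes and Saito by means of
Taylor series on thickening spaces \cite{xiao}. We stay in characteristic $p$
and prove what we need from the definition. Passing from generic to special
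estimates on derivatives is the idea of Dwork's transfer principle, and
Andr\'e uses it to specialize Poincar\'e--Katz ranks
\cite[Lemme 3.1.1]{andre}. The passage to logarithmic conductors through tame
covers of large degree is taken from \cite{hu19, hu}, where it is attributed
to Saito.

\subsection{}
We establish the criterion in \S\ref{sAS} and prove Theorem \ref{C} in
\S\ref{sC}. Theorem \ref{LC} is proved in \S\ref{sLC}. The last two sections,
which are not needed for these theorems, treat Hu's applications by the same
method. In \S\ref{sSC} we prove the semi-continuity of conductors, without the
equal characteristic hypothesis of \cite[Theorem 1.9]{hu}. In \S\ref{sNC} we
prove the bound for nearby cycles \cite[Theorem 1.14]{hu}.

\subsection*{Notation}
Smooth $k$-schemes are of finite type. The ring of global functions on a
scheme $X$ is $\sO(X)$. For $\alpha\in\mathbb N^n$ we put
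$|\alpha|=\sum\alpha_i$. The ring of power-bounded elements of an affinoid
algebra $\cR$ is $\cR^\circ$.

\section{Abbes and Saito's conductor and Taylor expansions}\label{sAS}

\subsection{}\label{AS}
Let $K$ be a complete discrete valuation field, $\ol K$ a separable closure,
$G_K$ its Galois group, and $\Omega$ the completion of $\ol K$. The valuation
$v$ of $\Omega$ is normalized by $v(K^\times)=\mathbb Z$. For a finite
continuous $G_K$-set $\Sigma$, we put
\begin{align*}
\rc(\Sigma)&=\inf\{a\in\bQ_{>1}: G_K^a\text{ acts trivially on }\Sigma\},\\
\rlc(\Sigma)&=\inf\{a\in\bQ_{>0}: G_{K,\log}^a\text{ acts trivially on }\Sigma\}.
\end{align*}
If $\Sigma$ is the underlying set of a non-zero representation over $\Lambda$,
these are its largest slope and its largest logarithmic slope.

We recall the definition of $G_K^a$ from \cite[\S3.1]{as1}. Write the integer
ring of a finite \'etale $K$-algebra as $\sO_K[Z_1,\dots,Z_N]/I$. The set
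$\Sigma$ of its $\ol K$-points lies in the affinoid subdomain
\[
Q^a=\{z: v(h(z))\geq a\text{ for all }h\in I\}
\]
of the closed unit polydisc over $\Omega$. For any presentation, {\it two
points of $\Sigma$ are in the same $G_K^a$-orbit if and only if they are in
the same connected component of $Q^a$.} Theorem \ref{C} needs only this
definition.

From \S\ref{sLC} on, we also use the following properties
\cite[Propositions 3.7 and 3.15]{as1}. We have $\rlc\leq\rc\leq\rlc+1$. A
finite tame extension of $K$ of ramification index $e$ multiplies $\rlc$ by
$e$. If the residue field is perfect, then $G^{a+1}_K=G^a_{K,\log}$ is the
classical upper numbering group, so that $\rc=\rlc+1$.

\subsection{}\label{taylor}
Fix a base ring. We call elements $x_1,\dots,x_n$ of an algebra $A$
{\it coordinates} if they make $A$ formally \'etale over the polynomial ring
in $n$ variables. They remain coordinates on localizations of $A$ and on
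\'etale $A$-algebras. They have the following lifting property.
\begin{itemize}
\item[(L)] Let $R$ be an algebra, complete and separated for an ideal $J$.
Given a homomorphism $A\to R/J$ and lifts to $R$ of the images of the $x_i$,
there is a unique lift $A\to R$ taking these values on the $x_i$.
\end{itemize}
In particular, there is a unique homomorphism
\[
\tau:A\to A[[T_1,\dots,T_n]],\qquad
\tau(b)=\sum_\alpha\partial_\alpha b\cdot T^\alpha,
\]
with $\partial_0b=b$ and $\tau(x_i)=x_i+T_i$. It commutes with extension of
the base ring and with homomorphisms preserving the coordinates. More
generally, let $\varphi:A\to A'$ be any homomorphism to an algebra with its
own coordinates and Taylor map $\tau'$. Then we have the chain rule
\begin{equation}\label{chain}
\tau'(\varphi b)=\sum_\alpha\varphi(\partial_\alpha b)
\prod_i\big(\tau'(\varphi x_i)-\varphi x_i\big)^{\alpha_i}.
\end{equation}
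Indeed, both sides are homomorphisms in $b$ which lift $\varphi$ and agree on
the $x_i$.

\subsection{}
In the rest of this section, the perfect field $k$ may have any
characteristic. Let $A$ be the local ring of a smooth $k$-scheme at a point of
codimension $1$, with coordinates $x_1,\dots,x_n$ over $k$. Let $F$ be its
fraction field and $K$ the completion of $F$. Let $L$ be a finite \'etale
$F$-algebra, $B$ the integral closure of $A$ in $L$, and
$\Sigma=\mathrm{Hom}_F(L,\ol K)$. The integer ring of $L\otimes_FK$ is
$B\otimes_A\sO_K$.

\begin{proposition}\label{criterion}
For a real number $r\geq1$, the following are equivalent:
\begin{itemize}
\item[(i)] $\rc(\Sigma)\leq r$;
\item[(ii)] every $b\in B$ satisfies
\begin{equation}\label{growth}
v(\sigma(\partial_\alpha b))\geq-r|\alpha|\qquad
\text{for all }\sigma\in\Sigma\text{ and }\alpha\in\mathbb N^n;
\end{equation}
\item[(iii)] the $F$-algebra $L$ is generated by elements satisfying
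\eqref{growth}.
\end{itemize}
\end{proposition}

For the proof, take a rational number $a>1$ and $\varpi\in\Omega$ with
$v(\varpi)=a$. The ring of functions on the polydisc $v(T_i)\geq a$ is
\[
\cT=\Big\{\sum c_\alpha T^\alpha\in\Omega[[T]]:
v(c_\alpha)+a|\alpha|\to\infty\Big\},
\]
and $\cT^\circ$ is defined by the conditions $v(c_\alpha)+a|\alpha|\geq0$.
Since $\tau(A)\subset A[[T]]$, we have
\begin{equation}\label{close}
\tau(h)\in h+\varpi\cT^\circ\qquad(h\in A).
\end{equation}
As $a>1$, this shows that $\tau$ sends a uniformizer of $A$ to a unit of
$\cT$. Hence $\tau(F)\subset\cT$, and the algebra
$B\otimes_{A,\tau}\cT=L\otimes_{F,\tau}\cT$ defines a finite \'etale cover
$W^a$ of the polydisc. Its fiber at $T=0$ is $\Sigma$.

\begin{lemma}\label{compare}
Two points of $\Sigma$ are in the same $G_K^a$-orbit if and only if they are
in the same connected component of $W^a$.
\end{lemma}

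\begin{proof}
The semi-local ring $B$ is regular and essentially of finite type over the
perfect field $k$, so it is formally smooth over $k$. By the Chinese remainder
theorem modulo the squares of its maximal ideals, there are
$z_1,\dots,z_n\in B$ whose differentials form a basis of $\Omega^1_{B/k}$.
They are coordinates on $B$. Extend them to generators $z_1,\dots,z_N$ of the
$A$-algebra $B$, write $B=A[Z_1,\dots,Z_N]/I$, and form $Q^a$ with this
presentation. By \ref{AS}, it suffices to construct morphisms $W^a\to Q^a$ and
$Q^a\to W^a$ which are the identity on $\Sigma$.

The functions $z_i\otimes1$ on $W^a$ are integral over $\cT^\circ$, hence
power-bounded. For $h\in I$, they are annihilated by the polynomial obtained
by applying $\tau$ to the coefficients of $h$. By \eqref{close}, we get
$v(h(z\otimes1))\geq a$ everywhere on $W^a$. This gives the first morphism.

Let $\cR$ be the affinoid algebra of $Q^a$. It is reduced, so $\cR^\circ$ is
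$\varpi$-adically complete and separated. By the definition of $Q^a$, the rule
$z_i\mapsto Z_i$ gives an $A$-homomorphism $B\to\cR^\circ/\varpi$. By (L), it
lifts to a $k$-homomorphism $\lambda:B\to\cR^\circ$ with $\lambda(z_i)=Z_i$
for $i\leq n$. Put $\delta_i=\lambda(x_i)-x_i\in\varpi\cR^\circ$. On $A$, the
homomorphisms $\lambda$ and $h\mapsto\tau(h)(\delta)$ agree modulo $\varpi$
and on the $x_i$, so they are equal by (L). Thus $\lambda$ and
$T\mapsto\delta$ define a homomorphism $B\otimes_{A,\tau}\cT\to\cR$, which
gives the second morphism. Evaluating $\lambda$ at a point $\sigma\in\Sigma$,
we obtain a homomorphism $B\to\sO_\Omega$ that agrees with $\sigma$ modulo
$\varpi$ and on $z_1,\dots,z_n$. It equals $\sigma$ by (L). In particular
$\delta$ vanishes at $\sigma$, and the second morphism fixes $\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
(i)$\Rightarrow$(ii). Let $a>r$ be rational. By Lemma \ref{compare}, the cover
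$W^a$ has as many connected components as its degree, so each component is a
section. The section through $\sigma$ gives a homomorphism
$B\to\cT\subset\Omega[[T]]$ which extends $\tau|_A$ and has constant term
$\sigma$. By (L), it is $\sigma\circ\tau$. Its image is integral over
$\cT^\circ$, hence contained in $\cT^\circ$. This says that
$v(\sigma(\partial_\alpha b))\geq-a|\alpha|$ for $b\in B$. Let $a$ tend to
$r$.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Let $a>r$ be rational and $\sigma\in\Sigma$. The
homomorphism $\sigma\circ\tau:L\to\Omega[[T]]$ sends $F$ and the given
generators into $\cT$. Hence it sends $L$ into $\cT$ and defines a section of
$W^a$ through $\sigma$. This section is a connected component containing no
other point of $\Sigma$. By Lemma \ref{compare}, the group $G_K^a$ fixes
$\sigma$.
\end{proof}

\section{Pull-backs of conductor divisors}\label{sC}

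\begin{lemma}\label{normal}
Let $X$ be an affine, integral, normal Noetherian scheme, $g$ a non-zero
function on $X$, and $V$ a finite \'etale scheme over $X[1/g]$. Let $K_i$ be
the completions of the function field of $X$ along the components of $\dv(g)$.
If $h\in\sO(V)$ satisfies $v(\sigma(h))\geq0$ for every $i$ and every
$X$-morphism $\sigma:\spec\ol K_i\to V$, then $h$ is integral over $\sO(X)$.
\end{lemma}

\begin{proof}
The characteristic polynomial of $h$ has coefficients in $\sO(X)[1/g]$, and
its roots in $\ol K_i$ are the $\sigma(h)$. So its coefficients have no poles
in codimension $1$, and they lie in $\sO(X)$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Let $E$ be an irreducible component of $f^*D$, and let $r\geq1$ be its
multiplicity in $f^*(\rC_X(j_!\sF))$. We must show that $\rc_E(f^*\sF)\leq r$.
Shrink $Y$ around the generic point of $E$, and $X$ around its image. We may
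then assume that both are affine and connected, that both have coordinates,
and that
\[
N\cdot\rC_X(j_!\sF)=\dv(g)
\]
for an integer $N\geq1$ and a function $g$ on $X$. Let $V$ be the finite
\'etale $U$-scheme representing $\sF$, and $\cB$ the integral closure of
$\sO(X)$ in $\sO(V)$. Proposition \ref{criterion} at each $D_i$ and Lemma
\ref{normal} give
\begin{equation}\label{global}
g^{|\alpha|}(\partial_\alpha b)^N\in\cB\qquad
\text{for all }b\in\cB\text{ and all }\alpha.
\end{equation}

Let $F'$ be the function field of $Y$ and $K'$ its completion along $E$. Let
$\varphi$ be the canonical map from $\sO(V)$ to
$L'=\sO(V)\otimes_{\sO(U)}F'$. The valuation of $f^*g$ in $K'$ is $Nr$, and
$\varphi(\cB)$ is integral over $\sO(Y)$. So \eqref{global} implies
\[
v(\sigma\varphi(\partial_\alpha b))\geq-r|\alpha|\qquad
\text{for all }b\in\cB\text{ and }\sigma\in\mathrm{Hom}_{F'}(L',\ol{K'}).
\]
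By the chain rule \eqref{chain}, the Taylor coefficient
$\partial'_\beta(\varphi b)$ is an $\sO(Y)$-linear combination of the
$\varphi(\partial_\alpha b)$ with $|\alpha|\leq|\beta|$. Hence
$v(\sigma(\partial'_\beta\varphi b))\geq-r|\beta|$. Since $\sO(V)=\cB[1/g]$,
the elements $\varphi b$ generate $L'$ over $F'$. Proposition \ref{criterion}
gives $\rc_E(f^*\sF)\leq r$. \hfill$\Box$

\section{Pull-backs of logarithmic conductor divisors}\label{sLC}

\subsection{}\label{kummer}
Suppose that $D$ has simple normal crossings and that $D_i=\dv(t_i)$. For an
integer $e\geq 1$ prime to $p$, let $X_e$ be the smooth $k$-scheme obtained
from $X$ by adjoining all the $t_i^{1/e}$. By \ref{AS}, the conductor of the
pull-back of $\sF$ along any component $D'$ of $\dv(t_i^{1/e})$ satisfies
\begin{equation}\label{squeeze}
e\cdot\rlc_{D_i}(\sF)\leq\rc_{D'}(\sF)\leq e\cdot\rlc_{D_i}(\sF)+1.
\end{equation}

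\subsection{Proof of Theorem \ref{LC} (1)}
Let $E$ be a component of $f^*D$. After shrinking $X$ and $Y$, we may assume
that $D_i=\dv(t_i)$, that $E=\dv(s)$ is smooth, and that $f^*t_i=u_is^{m_i}$
with units $u_i$. Adjoining $s^{1/e}$ and the $u_i^{1/e}$ to $Y$ gives a
smooth $k$-scheme. It maps to $X_e$ by
$t_i^{1/e}\mapsto u_i^{1/e}(s^{1/e})^{m_i}$. Theorem \ref{C} for this
morphism, combined with \eqref{squeeze} on both sides, gives
\[
e\cdot\rlc_E(f^*\sF)\leq\sum_im_i\big(e\cdot\rlc_{D_i}(\sF)+1\big).
\]
Divide by $e$ and let $e$ tend to infinity. \hfill$\Box$

\begin{lemma}\label{curve}
Suppose that $X$ is affine and connected, with coordinates $x_1,\dots,x_n$
where $n\geq2$, and that $D=\dv(x_1)$ is irreducible. Let
$1\leq r<\rc_D(\sF)$. Then there is a smooth locally closed curve
$S\subset X$, meeting $D$ in one closed point $x$, such that $dx_1|_S$ and
$dx_2|_S$ are non-zero at $x$ and $\rc_x(\sF|_{S-\{x\}})>r$.
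\end{lemma}

\begin{proof}
Take $V$ and $\cB$ as in the proof of Theorem \ref{C}. By Proposition
\ref{criterion}, the inequality \eqref{growth} fails for some $b\in\cB$ and
some $\sigma$. The valuation $v\circ\sigma$ belongs to a prime divisor $Z$ of
$\spec\cB$ above $D$. Let $m$ be the least value of $|\alpha|$ for which the
inequality fails. Among the $\partial_\alpha b$ with $|\alpha|=m$, let $h$ be
one of least valuation $\mu$, so that $\mu<-rm$. Choose $N\geq1$ with
$N\mu\in\mathbb Z$. At all points of a dense open subset of $Z$, the following
hold:
\begin{itemize}
\item[(a)] $h^Nx_1^{-N\mu}$ is a unit;
\item[(b)] $q_\alpha=\partial_\alpha b/h$ is regular for $|\alpha|\leq m$, and
vanishes for $|\alpha|<m$.
\end{itemize}
Since $\dim D\geq1$, this subset contains a closed point $z$ whose image
$x\in D$ has a residue field with more than $m+2$ elements. The form
$P(\lambda)=\sum_{|\alpha|=m}q_\alpha(z)\lambda^\alpha$ is non-zero, so there
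is $\lambda\in k(x)^n$ with $\lambda_1\lambda_2P(\lambda)\neq0$. We scale it
so that $\lambda_1=1$. Choose a smooth curve $S$ through $x$ with tangent
vector $\lambda$. Shrink it so that it is affine, meets $D$ only at $x$, and
has $x_1$ as a coordinate.

Let $b'$ be the restriction of $b$ to $V\times_XS$. By \eqref{chain},
\[
\partial'_mb'=\sum_{|\alpha|\leq m}\gamma_\alpha\cdot
(\partial_\alpha b)|_{V\times_XS},
\]
where $\gamma_\alpha\in\sO(S)$, and $\gamma_\alpha(x)=\lambda^\alpha$ for
$|\alpha|=m$. Let $K'$ be the local field of $S$ at $x$. By going-down for
$\sO(X)\to\cB$, some $\ol{K'}$-point $\sigma'$ of $V\times_XS$ specializes to
$z$. By (b), the quotient $\sigma'(\partial'_mb')/\sigma'(h)$ is integral with
residue $P(\lambda)\neq0$. By (a), we have $v(\sigma'(h))=\mu$. Hence
$v(\sigma'(\partial'_mb'))=\mu<-rm$, and Proposition \ref{criterion} on $S$
gives $\rc_x(\sF|_{S-\{x\}})>r$.
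\end{proof}

\subsection{Proof of Theorem \ref{LC} (2)}
By part (1), the supremum is at most $\rlc_D(\sF)$. The converse is trivial if
$\dim X=1$ or $\rlc_D(\sF)=0$. Otherwise, shrink $X$ so that it is as in Lemma
\ref{curve}. For large $e$ prime to $p$, \eqref{squeeze} allows us to apply
that lemma to $X_e$, with coordinates $x_1^{1/e},x_2,\dots,x_n$ and
$r=e\cdot\rlc_D(\sF)-1$. We obtain a curve $S\subset X_e$ and a point $x$ with
\[
\rlc_x(\sF|_{S-\{x\}})>e\cdot\rlc_D(\sF)-2\qquad\text{and}\qquad m_x(h^*D)=e,
\]
where $h:S\to X$ is the projection. The ratio of these two numbers exceeds
$\rlc_D(\sF)-2/e$.

It remains to see that $h$ is an immersion near $x$. The point $x$ is the only
point of $X_e$ above $h(x)$, and it has the same residue field. Moreover, $h$
is unramified at $x$ because $dx_2|_S$ is non-zero there. Thus the closure of
$S$ in $X_e$ is finite over $X$, with fiber $\spec k(h(x))$ at $h(x)$. By
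Nakayama's lemma, it maps to $X$ by a closed immersion over a neighborhood of
$h(x)$. \hfill$\Box$

\section{Semi-continuity on relative curves}\label{sSC}

\begin{theorem}[{cf. \cite[Theorem 1.9]{hu}}]
Let $S$ be a Noetherian scheme and $X\to S$ a separated smooth morphism of
finite type and of relative dimension $1$. Let $D\subset X$ be a closed
subscheme, quasi-finite and flat over $S$, and $\sF$ a locally constant
constructible sheaf of $\Lambda$-modules on $X-D$. For $s\in S$, let $\ol s$
be the spectrum of an algebraic closure of $k(s)$. Then
\[
\chi(s)=\sum_{x\in D_{\ol s}}\rc_x(\sF|_{(X-D)_{\ol s}})
\]
is a constructible and lower semi-continuous function on $S$.
\end{theorem}

\begin{proof}
Constructibility is the usual spreading out argument (cf. \cite[\S3]{lau}). It
suffices to show that $\chi$ is constant on a dense open subset when $S$ is
integral. After adding constant summands, $\sF$ has constant rank, and its
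bases form a torsor under a finite group $\Gamma$. Normalize the geometric
generic fiber of $X$ in this torsor. Over some integral $S'$, dominant and of
finite type over $S$, the result spreads out to a smooth relative curve with a
$\Gamma$-action, finite over $X_{S'}$ and extending the torsor. We may arrange
that the inverse image of $D$ is set-theoretically a union of disjoint
sections $P_i$ permuted by $\Gamma$, and that the fixed scheme of each
$\gamma\neq1$ is a divisor $\sum n_i(\gamma)P_i$. On every geometric fiber,
the points of $D$ correspond to the orbits of sections, and the integers
$n_i(\gamma)$ determine the ramification groups. So $\chi$ is constant on the
image of $S'$, which contains a dense open subset.

It remains to show that $\chi$ does not increase under specialization.
Conductors on curves are unchanged by extensions of the algebraically closed
base field. So we may assume that $S$ is a complete trait with algebraically
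closed residue field, with closed point $s$ and generic point $\eta$, and that
all points of $D_\eta$ are rational. By separatedness, each of them
specializes to at most one point of $D_s$. Fix $z\in D_s$, and let
$c_1,\dots,c_m$ be the conductors on $X_{\ol\eta}$ at the points specializing
to $z$. Flatness gives $m\geq1$. It suffices to prove that the conductor on
$X_s$ at $z$ is at most $r=\sum c_i$.

Shrink $X$ around $z$ so that it is affine and connected, has a coordinate
over $S$, and $D$ is supported on the $m$ corresponding sections $\dv(t_i)$.
Each $t_i$ restricts to a uniformizer of $X_s$ at $z$. Put
$g=\prod t_i^{Nc_i}$, where $N$ is a common denominator of the $c_i$. Define
$V$ and $\cB$ as before, and take Taylor expansions relative to $S$.
Proposition \ref{criterion} on $X_{\ol\eta}$ and Lemma \ref{normal} give
\eqref{global}. Restricting to $X_s$, we see that the image of $\cB$ satisfies
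\eqref{growth} at $z$. We conclude by Proposition \ref{criterion} on $X_s$.
\end{proof}

\section{Ramification of nearby cycles}\label{sNC}

\subsection{}
Let $R$ be the henselization of a smooth $k$-curve at a closed point, $K$ its
fraction field, and $G$ the absolute Galois group of $K$ with its classical
upper numbering filtration. Let $(\cX,\cZ)$ be a {\it semi-stable pair} of
finite type over $R$. This means that, \'etale locally, $\cX$ is \'etale over
\[
\spec R[t_1,\dots,t_n]/(t_{r+1}\cdots t_n-\pi)
\]
and $\cZ$ is defined by $t=t_1\cdots t_m\pi$, where $m\leq r<n$ and $\pi$ is a
uniformizer of $R$. Let $j:\cX-\cZ\to\cX$ be the inclusion, and $\sF$ a locally
constant constructible sheaf of $\Lambda$-modules on $\cX-\cZ$ which is tame
along the horizontal components of $\cZ$. Let $c$ be the largest of its
logarithmic conductors along the components of the special fiber.

We use two general facts: the sheaves of nearby cycles of a constructible
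sheaf are constructible, and their formation commutes with surjective base
change of henselian traits \cite[3.2 and 3.7]{del}.

\begin{theorem}[{\cite[Theorem 1.14]{hu}}]
The group $G^{c+}$ acts trivially on every $R^i\Psi(j_!\sF)$.
\end{theorem}

\begin{proof}
We may assume that $k$ is algebraically closed. Let $H$ be the stalk of
$R^i\Psi(j_!\sF)$ at a closed point $x$ of the special fiber. Let $L/K$ be the
finite Galois extension cut out by $H$, and $\Gamma$ its group. We must show
that $\Gamma^a=1$ for every rational $a>c$. The question is \'etale local at
$x$. So we may assume that $\cX=X\otimes_{k[\pi]}R$, where $X$ is a connected
smooth affine $k$-scheme with coordinates $t_1,\dots,t_n$, that $\sF$ comes
from $X[1/t]$, and that all components $D_i$ of $\dv(t)$ pass through $x$. Let
$V$ be the torsor of bases of $\sF$, and $\cB$ the integral closure of
$\sO(X)$ in $\sO(V)$.

{\it Step 1: a logarithmic estimate.} For $b\in\cB$, let
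$\sum_l\theta_l(b)T^l$ be the series $\tau(b)(0,\dots,0,t_nT)$, which
corresponds to the substitution $t_n\mapsto t_n(1+T)$. Pass to the cover
obtained by taking $e$-th roots of the coordinates occurring in $t$. By (L),
the same series is the Taylor series of $b$ on this cover, evaluated at
$(0,\dots,0,t_n^{1/e}((1+T)^{1/e}-1))$. Proposition \ref{criterion} and
\eqref{squeeze} therefore give
$v(\sigma(\theta_lb))\geq-l(\rlc_{D_i}(\sF)+1/e)$ along $D_i$. Letting $e$
tend to infinity and applying Lemma \ref{normal}, we get
\begin{equation}\label{logest}
\pi^{\lceil cl\rceil}\theta_l(b)\in\cB.
\end{equation}

{\it Step 2: moving the uniformizer.} Choose a finite separable extension
$L_1/L$ containing an element $\varpi$ of valuation $a$. Let $w$ be an
indeterminate and $R'$ the henselization of $\sO_{L_1}[w]$ at the generic
point of its special fiber. Its residue field is $k(w)$, and we call its
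fraction field $K'$. Put $u=1+\varpi w$. Let $q_0,q_1:R\to R'$ be the local
$k$-homomorphisms sending $\pi$ to $\pi$ and to $u\pi$, respectively.

The substitution $t_n\mapsto ut_n$ identifies, over $R'$, the henselizations
of $\cX\otimes_{q_0}R'$ and $\cX\otimes_{q_1}R'$ at the point above $x$. Call
this ring $O$. It is excellent, and it is normal because the generic fiber is
smooth and the special fiber is reduced. The two projections
$p_0,p_1:\spec O\to X$ agree at the closed point and on $t_1,\dots,t_{n-1}$,
while $p_1^*t_n=u\cdot p_0^*t_n$.

We claim that the torsors $p_0^*V$ and $p_1^*V$ are isomorphic. Let $\cB'$ be
the normalization of $\wh O$ in the pull-back of $p_0^*V$. It is finite over
$\wh O$, hence complete. By \eqref{logest} and since $a>c$, the series
$\sum_l\theta_l(b)(\varpi w)^l$ converges in $\cB'[1/\pi]$. It defines an
equivariant homomorphism $\cB\to\cB'[1/\pi]$, whose restriction to $\sO(X)$ is
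$p_1^*$ by (L). This proves the claim over $\wh O[1/t]$. Now, a connected
finite \'etale scheme over $O[1/t]$ remains connected over $\wh O[1/t]$.
Indeed, the normalization of $O$ in it is an excellent normal local ring, so
its completion is a domain \cite[7.8.3]{ega}. Hence the scheme of isomorphisms
between the two torsors has a component of degree $1$ over $O[1/t]$, which
proves the claim.

By base change for nearby cycles, the $G_{K'}$-module $q_\nu^*H$ is
\[
H^i\big(\spec(O\otimes_{R'}\ol{K'}),\,p_\nu^*j_!\sF\big)\qquad(\nu=0,1).
\]
So $q_0^*H\cong q_1^*H$. The first module is trivial because $L\subset K'$.
Hence so is the second, that is, $q_1$ extends to an embedding
$\iota:L\to K'$. It preserves valuations, since $K$ is henselian.

{\it Step 3: conclusion.} Let $z$ be a uniformizer of $L$, and write
$\pi=\Phi(z)$ with $\Phi\in k[[Z]]$. Weierstrass preparation gives
$\Phi(Z)-\pi=\epsilon(Z)\prod_{\gamma\in\Gamma}(Z-\gamma z)$, with $\epsilon$
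a unit of $\wh R[[Z]]$. The element $y=\iota(z)$ satisfies $\Phi(y)=u\pi$, so
\begin{equation}\label{product}
\epsilon(y)\prod_{\gamma\in\Gamma}(y-\gamma z)=\pi\varpi w.
\end{equation}
Choose a conjugate $z_0$ of $z$ for which $\rho=v(y-z_0)$ is maximal. Taking
valuations in \eqref{product}, we find
\[
a+1=\sum_{\gamma\in\Gamma}\min\{\rho,\,v(\gamma z_0-z_0)\}.
\]
By the formula for Herbrand's function \cite[IV, \S3, Lemma 3]{serre}, it
follows that $\Gamma^a=\{\gamma:v(\gamma z_0-z_0)\geq\rho\}$. Write
$y=z_0+\beta y_1$ with $\beta\in L_1$ of valuation $\rho$. Divide
\eqref{product} by $\pi\varpi$ and reduce to the residue field. The factor
$y-\gamma z_0$ contributes a polynomial of degree $1$ in $\ol y_1$ if
$\gamma\in\Gamma^a$, and a non-zero constant otherwise. Thus $w=P(\ol y_1)$,
where $P$ is a polynomial over $k$ of degree $|\Gamma^a|$ and
$\ol y_1\in k(w)$. Degrees of rational functions multiply under composition,
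so $|\Gamma^a|=1$.
\end{proof}

\subsection{}
If $\cX$ is proper over $R$, the spectral sequence of nearby cycles shows that
$G^{c+}$ acts unipotently on $H^i_c((\cX-\cZ)_{\ol K},\sF)$. Being a pro-$p$
group, it acts trivially. As in \cite{hu}, this gives Leal's conjecture
\cite{leal} over $R$.

\end{document}
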